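\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\kod}{kod}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Singular K\"ahler spaces with vector fields]{Deformations of singular K\"ahler spaces with non vanishing holomorphic vector fields}
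\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Amor\'os, Manjar\'{\i}n and Nicolau showed that a compact K\"ahler manifold with a locally free $\C^s$-action can be deformed to a suspension over a torus, and that after a finite covering the fiber has no non vanishing vector fields. We prove this structure theorem, with locally trivial deformations, for all weakly normal compact K\"ahler spaces, for all reduced compact K\"ahler spaces without uniruled components, and for spaces in Fujiki's class with rational singularities. The space itself, and not only a covering, is deformation equivalent to a quotient $(F\times T)/\Gamma$, with $T$ a torus and $\Gamma$ a finite solvable group. Non vanishing vector fields persist in every small flat deformation. Examples show that the hypotheses cannot be dropped and that every finite solvable group is needed. In particular the covering cannot be taken Abelian, as was originally claimed for manifolds.
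\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The subject of this article is the structure of compact complex spaces, possibly singular and reducible, on which $\C^s$ acts holomorphically with discrete isotropy groups. Such an action is called \emph{locally free}. The model is a \emph{suspension} over a torus $\C^s/\Lambda$ with fiber $F$: the quotient of $F\times\C^s$ by the action $(x,z)\mapsto(\rho(\lambda)x,z+\lambda)$ of $\Lambda$, where $\rho\colon\Lambda\to\Aut(F)$ is the \emph{monodromy}.

For K\"ahler manifolds with $c_1=0$ the description goes back to Calabi \cite{Cal}. Building on the work of Fujiki \cite{Fu2} and Lieberman \cite{Li}, Amor\'os, Manjar\'{\i}n and Nicolau extended it as follows.

\begin{theorem}[{\cite[Theorem 0.3]{AMN}}]\label{amn}
If $\C^s$ acts locally freely on a compact K\"ahler manifold $X$, then some small deformation of $X$ is a suspension over an $s$-dimensional torus. Moreover, a finite \'etale covering of a small deformation of $X$ is a topologically trivial suspension whose fiber $F$ has no non vanishing vector fields and satisfies $\kod F=\kod X$. When $\kod X\ge0$ this suspension is a product. When $X$ is projective the covering exists without deforming.
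\end{theorem}

In \cite{AMN} the covering is also asserted to be Abelian. That assertion is false (Example~\ref{ex:solv}); we shall see that the correct word is ``solvable'', as in Calabi's statement.

Druel, Pereira, Pym and Touzet \cite{DPPT} later treated foliations with numerically flat tangent bundle on K\"ahler manifolds. For normal quasi-projective varieties, Brion \cite[Theorem 2]{Br1} constructed equivariant morphisms to Abelian varieties, extending the theorem of Nishi and Matsumura. Locally trivial deformations obtained by integrating vector fields on K\"ahler spaces with rational singularities are used in \cite{AA} for algebraic approximation. Our aim is to find out which singularities Theorem~\ref{amn} tolerates.

\begin{definition}\label{adm}
A reduced, connected, compact complex space is \emph{admissible} if it satisfies one of the following conditions:
\begin{enumerate}[\rm (A)]
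\item it is K\"ahler and weakly normal;
\item it is K\"ahler and has no uniruled component;
\item it is normal, has rational singularities and belongs to Fujiki's class $\mc C$.
\end{enumerate}
\end{definition}

Weak normality means that continuous functions which are holomorphic on the regular part are holomorphic. So (A) covers every normal compact K\"ahler space and every K\"ahler space with normal crossings. In (B) the singularities are arbitrary. Our main result is the following.

\begin{theorem}\label{main}
Let $X$ be an admissible space with a locally free $\C^s$-action, $s>0$.
\begin{enumerate}[\rm (a)]
\item Let $T_0$ be any complex torus of dimension $s$. There are arbitrarily small, admissible, locally trivial deformations $X_\epsilon$ of $X$ to which the action extends, and which this action makes into suspensions with connected fiber over tori isogenous to $T_0$.
\item There are arbitrarily small, admissible, locally trivial deformations $X_\epsilon$ of $X$ having a Galois \'etale covering $X'_\epsilon$, with finite solvable group $\Gamma$, which is a suspension over a torus $T$ of dimension at least $s$. The fiber $F$ is admissible and has no non vanishing vector fields, and the monodromy lies in a connected Abelian subgroup of $\Aut^0(F)$. Furthermore, for a free diagonal action of $\Gamma$ on $F\times T$:
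\begin{enumerate}[\rm (i)]
\item if $X$ has no uniruled component, then $X_\epsilon=(F\times T)/\Gamma$ and $F$ has no vector fields;
\item in all cases $X_\epsilon$ and $(F\times T)/\Gamma$ are fibers of a locally trivial and topologically trivial holomorphic family over $\C$.
\end{enumerate}
If $X$ is normal then $\kod F=\kod X$. If $X$ is normal and Moishezon one may take $X_\epsilon=X$.
\end{enumerate}
\end{theorem}

Here $\kod$ is the Kodaira dimension of a resolution. Even for manifolds, (ii) says more than \cite[Corollary 7.12]{AMN}, where only a covering of $X$ is deformed to a product.

The structure is also an open condition, with no restriction on the kind of deformation.

\begin{theorem}\label{stab}
Let $X$ be as in Theorem~\ref{main} and let $\mc X\to(S,0)$ be any proper flat deformation of $X$. After shrinking $S$, there are $s$ vector fields on $\mc X$ which are tangent to the fibers and linearly independent at every point. If $X$ is a K\"ahler manifold, suspensions over $s$-dimensional tori are dense in a neighborhood of the origin of its Kuranishi space.
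\end{theorem}

For manifolds whose group $\Aut^0$ is a compact torus, the persistence of vector fields was proved by Rao and Wang \cite[Theorem 3.7]{RW}.

One would like Theorem~\ref{main} to hold for all K\"ahler spaces, or for all normal spaces in $\mc C$, with an Abelian group and with a product in every case. Each of these statements fails.

\begin{theorem}\label{sharp}
There exist spaces with a locally free $\C$-action of each of the following kinds.
\begin{enumerate}[\rm (1)]
\item For any finite solvable group $H$, a projective manifold for which the group $\Gamma$ of Theorem~\ref{main} must surject onto $H$.
\item A projective threefold with cusps along a smooth surface, none of whose small flat deformations is a suspension.
\item A normal, non uniruled, log canonical Moishezon threefold, none of whose small flat deformations is a suspension.
\item A projective surface with normal crossings which is not a suspension.
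\item A projective manifold none of whose small deformations is finitely covered by a product of a torus and a manifold without non vanishing vector fields.
\end{enumerate}
\end{theorem}

The proof of Theorem~\ref{main} has two main ingredients. The first is a version for singular spaces of the theorem of Carrell and Lieberman \cite{CL}: a non vanishing vector field is detected by a $1$-form with local holomorphic primitives (Theorem~\ref{cl}). The second replaces Kodaira's stability theorem and Blanchard's criterion, on which \cite{AMN} relies and which are not available here. As in \cite{Ti} and \cite{AMN}, we perturb periods until they form a lattice. But we do so by regluing $X$ with the flows of a \emph{compact real} torus lying in the center of the automorphism group. These flows preserve a K\"ahler form, which therefore survives the deformation. The real analytic splitting produced by this torus is in the spirit of Conner and Raymond \cite{CR}.

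Coverings are always \'etale and connected. A K\"ahler form on a reduced space is a K\"ahler form on the regular part which, near every point of the space, has a potential extending to a smooth strictly plurisubharmonic function in a local embedding. Such forms can be averaged over a compact group of automorphisms. We say that there is no uniruled component if the union of the rational curves has empty interior; this depends only on the universal covering. Finite coverings of admissible spaces are admissible.

\section{Groups of automorphisms of K\"ahler spaces}

In this section $X$ is a reduced connected compact space in the class $\mc C$. Put $G=\Aut^0(X)$. Its Lie algebra $\mf h_X$ is the space of holomorphic vector fields. We write $e^\xi$ for the time one flow of $\xi$, and we say that $\xi$ vanishes at $x$ if its flow fixes $x$.

Let $\mu\colon Y\to X$ be the functorial resolution \cite{Wl}. It is an isomorphism over the regular part, and automorphisms and vector fields of $X$ lift to it. The components of $Y$ are manifolds in $\mc C$, so holomorphic forms on $Y$ are closed and the Hodge decomposition holds. Let $L$ be the kernel of the action of $G$ on the Albanese tori of the components of $Y$.

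\begin{theorem}[Fujiki \cite{Fu2}, Lieberman \cite{Li}]\label{fl}
The group $L$ is linear algebraic and $G/L$ is a compact complex torus. For a projective compactification $\bar L$ of $L$, the closure in $\bar L\times X\times X$ of the graph of the action is analytic. A vector field belongs to $\Lie L$ if and only if its lift has a zero on every component of $Y$.
\end{theorem}

We recall how the case of an arbitrary reduced $X$ reduces to that of manifolds (cf.\ \cite[Lemma 2.5 and Theorem 5.5]{Fu2}). The components of the Douady space of $X\times X$ are compact \cite{Fu1}, so $G$ is Zariski open in a compact space over which the graph of the action extends analytically. Taking the strict transform of this graph shows that $G\to\Aut^0(Y)$ is meromorphic. Its image is a constructible subgroup, hence is Zariski closed, and such subgroups inherit the stated properties.

Orbits of algebraic subgroups $\C$ and $\C^*$ of $L$ extend to maps $\PP^1\to X$. Hence $L$ is finite if $X$ has no uniruled component.

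Put $T^i=\Ext^i(\Omega^1_X,\OO_X)$. Then $T^0=\mf h_X$, and $T^1$ is the space of first order deformations of $X$.

\begin{lemma}\label{alg}
The natural representation of $L$ on $T^i$ is algebraic.
\end{lemma}

\begin{proof}
Let $Z\subset\bar L\times X\times X$ be the closure of the graph, with projections $\varphi,p,q$. Consider the coherent sheaves $R^i\varphi_*R\mc Hom(\mc F,\OO_Z)$ on $\bar L$, where $\mc F$ is $\Omega^1_{Z/\bar L}$ or the derived pull-back of $\Omega^1_X$ by $p$ or by $q$. Call them $\mc E,\mc E_p,\mc E_q$. Pull-back and the differentials of $p$ and $q$ give morphisms
$$T^i\otimes\OO_{\bar L}\longrightarrow\mc E_p\longleftarrow\mc E\longrightarrow\mc E_q\longleftarrow T^i\otimes\OO_{\bar L}.$$
Over $L$, each of $(\varphi,p)$ and $(\varphi,q)$ identifies $Z$ with $L\times X$. So these morphisms are isomorphisms over $L$, and the resulting automorphism of $T^i\otimes\OO_L$ is the representation. By GAGA the whole diagram is algebraic.
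\end{proof}

The next statement is an analytic counterpart of Rosenlicht's decomposition (see \cite{Br2}). Its proof adapts Touzet's argument in \cite[Proposition 1.6]{AMN}.

\begin{proposition}\label{torus}
For any finite subgroup $\hat\Gamma\subset\Aut(X)$ there is a compact real torus $K$ in the center of $G$ which is normalized by $\hat\Gamma$, acts trivially on $T^1$, and maps onto $G/L$ with finite kernel.
\end{proposition}

\begin{proof}
Let $r$ be the representation of $G$ on $T^0\oplus T^1$. By Lemma~\ref{alg}, $r(L)$ is an algebraic subgroup of $\mathrm{GL}(T^0\oplus T^1)$. The quotient of its normalizer by $r(L)$ is an affine algebraic group, so the holomorphic homomorphism from $G/L$ to that quotient is trivial. Hence the identity component $G_1$ of $\ker r$ maps onto $G/L$. The kernel of this map is open in the algebraic group $\ker r|_L$, so it has finitely many components. Therefore $\pi_1(G_1)$ has image of finite index in $\pi_1(G/L)$.

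The group $G_1$ is central, since it acts trivially on $T^0$, and it is normal in $\Aut(X)$. Its unique maximal compact subgroup is a torus with the same fundamental group, so it maps onto $G/L$. By Maschke's theorem over $\Q$ it contains a $\hat\Gamma$-invariant subtorus $K$ isogenous to $G/L$ under this map.
\end{proof}

\section{Vector fields and closed 1-forms on singular spaces}

By a \emph{closed $1$-form} on $X$ we mean a global section of $\OO_X/\C$, written locally $\alpha=df$. Denote by $\mc Z(X)$ the space of these forms. For $v\in\mf h_X$ the function $\alpha(v)=v(f)$ is globally defined, hence constant.

We shall use the following consequence of the maximum principle. On a compact manifold, a closed holomorphic $1$-form $\gamma$ vanishes as soon as $\re\gamma$ is exact or $\bar\gamma$ is $\bar\partial$-exact.

Let $R=(Y\times_XY)_{\rm red}$, let $\hat R$ be its functorial resolution, and denote by $p,q$ the two projections of $R$ or $\hat R$ to $Y$. Vector fields on $X$ lift to $\hat R$ compatibly with $p$ and $q$.

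\begin{lemma}\label{descent}
Assume that $X$ is weakly normal. A holomorphic $1$-form $\gamma$ on $Y$ with $p^*\gamma=q^*\gamma$ on $\hat R$ comes from $\mc Z(X)$.
\end{lemma}

\begin{proof}
For any local primitives $h,h'$ of $\gamma$, the function $h\circ p-h'\circ q$ is locally constant on $R$. Fix $x\in X$. For $y\in\mu^{-1}(x)$, let $h_y$ be the primitive vanishing at $y$. Since $\{y\}\times\mu^{-1}(x)\subset R$, the function $h_y$ vanishes on $\mu^{-1}(x)$ near $y$. Hence the $h_y$ glue to a primitive $h$ on a neighborhood of $\mu^{-1}(x)$.

The locally constant function $h\circ p-h\circ q$ vanishes on the fiber of $R$ over $x$. By properness it vanishes over a neighborhood of $x$. Thus $h=f\circ\mu$ with $f$ continuous, and holomorphic on the regular part. By weak normality $f$ is holomorphic.
\end{proof}

\begin{lemma}\label{ph}
Let $X$ be reduced and let $u$ be a smooth function near $x\in X$ with $\partial\bar\partial u=0$ on the regular part. Then there is $f\in\OO_{X,x}$ with $\partial u=df$ on the regular part.
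\end{lemma}

\begin{proof}
Embed the germ $(X,x)$ in $(\C^m,0)$ and extend $u$ smoothly. Let $P$ be the sum of the non constant holomorphic monomials in the Taylor series of $u$. The form $\partial(u\circ\mu)$ is holomorphic and closed. Its primitive vanishing at $y\in\mu^{-1}(x)$ has Taylor series $P\circ\mu$, so it vanishes on $\mu^{-1}(x)$ near $y$. These primitives therefore glue to an element $f$ of the finite $\OO_{X,x}$-module $(\mu_*\OO_Y)_x$.

By Grauert's theorem on formal functions \cite[Chapter III]{BS}, $f=P$ in the completion of this module. So the class of $f$ in $(\mu_*\OO_Y)_x/\OO_{X,x}$ vanishes after completion, and is zero.
\end{proof}

\begin{theorem}\label{cl}
Let $X$ be admissible and $v\in\mf h_X$. The following are equivalent:
\begin{enumerate}[\rm (i)]
\item $v$ has a zero;
\item $\alpha(v)=0$ for all $\alpha\in\mc Z(X)$;
\item $v\in\Lie L$.
\end{enumerate}
\end{theorem}

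\begin{proof}
It is clear that (i) implies (ii), and (iii) implies (i) by Theorem~\ref{fl}. Assume (ii). Condition (iii) says that $\gamma(v)=0$ for every holomorphic $1$-form $\gamma$ on $Y$.

\emph{Case} (A). Let $\eta$ be the pull-back to $Y$ of a K\"ahler form. It is smooth, closed, semipositive, positive on a dense open set, and $p^*\eta=q^*\eta$. The $(0,1)$-form $i_v\eta$ is $\bar\partial$-closed, so
$$i_v\eta=\bar\beta+\bar\partial u$$
with $\beta$ a holomorphic $1$-form on $Y$. As $v$ lifts to $\hat R$, we have $p^*i_v\eta=q^*i_v\eta$. Hence $p^*\bar\beta-q^*\bar\beta$ is $\bar\partial$-exact, and so it is zero. By Lemma~\ref{descent}, $\beta$ comes from $\mc Z(X)$, and therefore $\beta(v)=0$.

We now use a classical integral formula (cf.\ \cite{Fu2}). On a component $Y_j$ of dimension $n$, contract the identity $\gamma\wedge\eta^n=0$ with $v$ and apply Stokes' theorem. This gives
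$$\gamma(v)\int_{Y_j}\eta^n=n\int_{Y_j}\gamma\wedge\bar\beta\wedge\eta^{n-1}.$$
Taking $\gamma=\beta$ shows that $\beta=0$. The formula then gives $\gamma(v)=0$ for all $\gamma$.

\emph{Case} (B). Here $G$ is compact, so there is a $G$-invariant K\"ahler form $\omega$, locally equal to $i\partial\bar\partial\phi$. Its Lie derivative along $\bar v$ vanishes, so the smooth functions $\bar v\phi$ satisfy the hypothesis of Lemma~\ref{ph}. The forms $\partial(\bar v\phi)$ are a fixed multiple of $i_{\bar v}\omega$, so they define an element $\alpha\in\mc Z(X)$. Now $\alpha(v)=v\bar v\phi$ is the squared norm of $v$. Hence $v=0$.

\emph{Case} (C). Since $\mu_*\OO_Y=\OO_X$, the exponential sequence embeds $R^1\mu_*\Z$ in $R^1\mu_*\OO_Y=0$. Thus $H^1(X,\R)\to H^1(Y,\R)$ is an isomorphism. For any holomorphic $1$-form $\gamma$ on $Y$ the form $\re(p^*\gamma-q^*\gamma)$ is then exact. So $p^*\gamma=q^*\gamma$, and $\gamma$ comes from $\mc Z(X)$ by Lemma~\ref{descent}.
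\end{proof}

For admissible $X$, the vector fields with zeros therefore form an ideal $\mf h^1_X=\Lie L$. We put $s(X)=\dim\mf h_X/\mf h^1_X$. This is the largest dimension of a space of vector fields whose non zero elements are non vanishing. In particular $s(X)\le\dim X$, and $s(X)$ does not decrease when passing to a finite covering.

\section{Deformations of locally free actions}\label{sec:tw}

From now on $X$ is admissible. Fix a finite Galois covering $\hat X\to X$, possibly trivial, with group $\hat\Gamma$. Let $\tilde X$ be the universal covering, and let $\hat\pi\subset\pi$ be its groups of deck transformations over $\hat X$ and $X$.

Apply Proposition~\ref{torus} to $\hat X$ and $\hat\Gamma$, and put
$$V=\mf h_{\hat X}/\mf h^1_{\hat X},\qquad\mf k=\Lie K,\qquad\mf a=\mf k+i\mf k\subset\mf h_{\hat X}.$$
The algebra $\mf a$ is central. The group $\pi$ acts on these spaces through $\hat\Gamma$. The projection $\mf k\to V$ is an $\R$-linear isomorphism; let $\kappa$ be its inverse. Write
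$$\kappa=\sigma+\nu\colon V\to\mf a,$$
with $\sigma$ complex linear and $\nu$ antilinear. Both maps are equivariant, $\sigma$ is a section of the projection onto $V$, and $\nu$ takes values in $\mf h^1_{\hat X}$.

The flows of $\mf a$ lift to $\tilde X$ and satisfy $g\,e^\xi=e^{g\cdot\xi}g$ for $g\in\pi$. Let $Z^1(\pi,\mf a)$ be the space of cocycles, that is, of maps $b\colon\pi\to\mf a$ with $b(gg')=b(g)+g\cdot b(g')$. It is finite dimensional. Each cocycle defines a \emph{twisted action} of $\pi$ on $\tilde X$ by
$$g*_bx=e^{b(g)}gx.$$

\begin{lemma}\label{family}
For $b$ in a small ball $B\subset Z^1(\pi,\mf a)$ around $0$, the twisted action is free and properly discontinuous. The quotients $X_b$ form a locally trivial and topologically trivial deformation of $X$ over $B$. Every $\C^s$-action on $X$ extends to this family.
\end{lemma}

\begin{proof}
Choose a smooth compactly supported function $\chi$ on $\tilde X$ with $\sum_{g\in\pi}\chi(g^{-1}x)=1$. Put
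$$h_b(x)=\sum_{g\in\pi}\chi(g^{-1}x)\,b(g),\qquad\Psi_b(x)=e^{h_b(x)}x.$$
Then $h_b(gx)=g\cdot h_b(x)+b(g)$, and hence $\Psi_b(gx)=g*_b\Psi_b(x)$.

Fix a $\hat\Gamma$-invariant norm on $\mf a$. As $X$ is compact, the derivative of $h_b$ along $\xi\in\mf a$ is bounded on $\tilde X$ by a constant times $|b|\,|\xi|$. For small $b$, the map $\xi\mapsto h_b(e^{-\xi}x)$ is thus a contraction of $\mf a$, uniformly in $x$. Its fixed point $\xi(x,b)$ is continuous, and $e^{-\xi(x,b)}x$ is the unique preimage of $x$ under $\Psi_b$.

So $\Psi$ is a homeomorphism of $\tilde X\times B$ conjugating the constant action to the twisted one. The latter is holomorphic on $\tilde X\times B$, which proves the first two assertions. The lift to $\tilde X$ of a $\C^s$-action on $X$ commutes with $\pi$ and with the central algebra $\mf a$, so it descends to the family.
\end{proof}

\begin{proposition}\label{admis}
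If $b\in B$ takes values in $\mf k$, then $X_b$ is admissible.
\end{proposition}

\begin{proof}
The spaces $X$ and $X_b$ have the same universal covering. They therefore have the same singularities, and one has a uniruled component if and only if the other has.

If $X$ is K\"ahler, average a K\"ahler form on $\hat X$ over the compact group $K\hat\Gamma$. Its lift to $\tilde X$ is invariant under the twisted action, and descends to $X_b$.

In case (C) we use a theorem of Jia and Meng \cite[Theorem 1.1]{JM}: a manifold with a big $(1,1)$-class has a K\"ahler modification to which all automorphisms preserving the class lift holomorphically. Apply it to the functorial resolution of $\hat X$ and a $\hat\Gamma$-invariant big class. We obtain a $K\hat\Gamma$-equivariant K\"ahler modification $\hat Y\to\hat X$, and on it an invariant K\"ahler form. The quotient of $\hat Y\times_{\hat X}\tilde X$ by the twisted action is a compact K\"ahler manifold bimeromorphic to $X_b$.
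\end{proof}

\section{Approximation by suspensions}\label{sec:app}

By Theorem~\ref{cl} there is $\alpha\in\mc Z(\hat X)\otimes V$ such that $\alpha(v)$ is the class of $v$ in $V$, for all $v\in\mf h_{\hat X}$. After averaging we may assume that $\alpha$ is $\hat\Gamma$-equivariant. Let $f\colon\tilde X\to V$ be a primitive of $\alpha$. Then
$$f(e^vx)=f(x)+\alpha(v),\qquad f(gx)=g\cdot f(x)+u(g)$$
for a cocycle $u\in Z^1(\pi,V)$. Put $N=f^{-1}(0)$. The map
\begin{equation}\label{split}
N\times V\longrightarrow\tilde X,\qquad(x,z)\longmapsto e^{\sigma z}x
\end{equation}
is a biholomorphism, with inverse $x\mapsto(e^{-\sigma f(x)}x,f(x))$. In particular $N$ is connected.

Given a small $c\in Z^1(\pi,V)$, write $*$ for the action twisted by $b=\kappa\circ c$, and $X_\epsilon$ for the quotient. With $w=u+c$ we have
$$f(g*x)=g\cdot f(x)+w(g).$$
We call $c$ \emph{good} if $\Lambda=w(\hat\pi)$ is discrete in $V$.

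Let $V_\Q$ be any $\hat\Gamma$-invariant $\Q$-structure on the real vector space $V$. As $\pi$ is finitely generated, $Z^1(\pi,V_\Q)$ is dense in $Z^1(\pi,V)$. So there are arbitrarily small $c$ for which $w$ takes values in $V_\Q$. Such a $c$ is good, because finitely generated subgroups of $V_\Q$ are discrete.

\begin{proposition}\label{susp}
Let $c$ be small and good, and let $\pi_0=\ker w|_{\hat\pi}$. Then $\Lambda$ is a lattice, $\pi_0$ is normal in $\pi$, and the quotient $F$ of $N$ by the twisted action of $\pi_0$ is admissible. Moreover $X_\epsilon$ is the quotient of $F\times V$ by the following action of $\Pi=\pi/\pi_0$:
\begin{equation}\label{action}
(x,z)\longmapsto\big(e^{\nu w(g)}\rho_0(g)x,\ g\cdot z+w(g)\big),\qquad\rho_0(g)=e^{-\kappa u(g)}g.
\end{equation}
\end{proposition}

\begin{proof}
Let $\hat X_\epsilon$ be the quotient of $\tilde X$ by the twisted action of $\hat\pi$. The map $f$ induces a surjection $\hat X_\epsilon\to V/\Lambda$ with fiber $F$. Hence $\Lambda$ is a lattice, and $F$ is compact and connected. Normality of $\pi_0$ follows from $w(gg'g^{-1})=g\cdot w(g')$ for $g'\in\hat\pi$.

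For $x\in N$ we have
$$g*(e^{\sigma z}x)=e^{\sigma(g\cdot z+w(g))}\big(e^{-\sigma w(g)}(g*x)\big),$$
and $e^{-\sigma w(g)}(g*x)=e^{\nu w(g)}e^{-\kappa u(g)}gx$ lies in $N$. Together with \eqref{split} this gives \eqref{action}.

Finally $\hat X_\epsilon$ is admissible by Proposition~\ref{admis}, it contains $F$, and it is locally isomorphic to $F\times V$. So $F$ inherits each of the conditions (A), (B), (C).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,{\rm(a)}]
Take $\hat X=X$. The Lie algebra of the given action maps isomorphically onto a subspace $V_0\subset V$. Write $T_0=V_0/\Lambda_0$ and choose a complex linear projection $P\colon V\to V_0$. Let $V_\Q$ be the sum of $\Lambda_0\otimes\Q$ and any $\Q$-structure on $\ker P$. Choose $c$ small with $w$ taking values in $V_\Q$.

Then $P(\Lambda)$ is a lattice commensurable with $\Lambda_0$, and $P\circ f$ induces a map $X_\epsilon\to V_0/P(\Lambda)$. This map is equivariant for the given action, which extends by Lemma~\ref{family}. Its fiber is a quotient of the connected space $N\times\ker P$. Flowing the fiber by the action exhibits $X_\epsilon$ as a suspension.
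\end{proof}

The Moishezon case rests, as in \cite[Proposition 3.1]{AMN}, on Poincar\'e's reducibility theorem.

\begin{lemma}\label{moi}
If $X$ is normal and Moishezon, $\alpha$ can be chosen so that $c=0$ is good.
\end{lemma}

\begin{proof}
Let $Y$ be the resolution of $\hat X$. By normality $H^1(\hat X,\R)$ injects in $H^1(Y,\R)$. A class in its image is $[\re\gamma]$ for a holomorphic form $\gamma$ with $p^*\gamma=q^*\gamma$. By Lemma~\ref{descent}, taking real parts therefore gives an isomorphism $\mc Z(\hat X)\cong H^1(\hat X,\R)$. Consequently the quotient $A$ of $\mc Z(\hat X)^*$ by the image of $H_1(\hat X,\Z)$ is a torus. It is a quotient of the Albanese torus of $Y$, hence an Abelian variety.

Evaluation embeds $V$ in $\mc Z(\hat X)^*$. Its image is spanned over $\R$ by the classes of loops in an orbit of $K$, so it is the Lie algebra of a $\hat\Gamma$-invariant Abelian subvariety. The orthogonal projection $\mc Z(\hat X)^*\to V$ for a $\hat\Gamma$-invariant polarization is complex linear, equivariant and defined over $\Q$. It is the required element $\alpha$ of $\mc Z(\hat X)\otimes V$.
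\end{proof}

\section{Structure of K\"ahler spaces with non vanishing vector fields}

In \cite{AMN} the torus is enlarged one covering at a time. We choose the covering first and then make a single equivariant deformation.

\begin{proof}[Proof of Theorem~\ref{main}\,{\rm(b)}]
Among the finite Galois coverings of $X$ with solvable group, choose $\hat X$ with $s'=s(\hat X)$ maximal. Then $s'\ge s$. We apply Sections~\ref{sec:tw} and~\ref{sec:app} to $\hat X$.

The set $\Lambda_K=\{z\in V:\kappa z\text{ exponentiates to }1\in K\}$ is a $\hat\Gamma$-invariant lattice. Using $V_\Q=\Lambda_K\otimes\Q$, choose an arbitrarily small good $c$. In the normal Moishezon case take $c=0$, by Lemma~\ref{moi}. Let $F$ and $\Pi$ be as in Proposition~\ref{susp}. We identify $\hat\pi/\pi_0\subset\Pi$ with $\Lambda$ by means of $w$.

\smallskip
\emph{The covering.} For $z\in\Lambda_K$, the automorphism $\gamma_z=e^{\kappa z}$ of $\tilde X$ belongs to $\hat\pi$. It satisfies
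$$u(\gamma_z)=z,\qquad\rho_0(\gamma_z)=\mathrm{id},\qquad g\gamma_zg^{-1}=\gamma_{g\cdot z}.$$
The images of the $\gamma_z$ form a normal subgroup
$$\Lambda'=\{z+c(\gamma_z):z\in\Lambda_K\}\subset\Lambda$$
of $\Pi$. It is a lattice because $c$ is small. Put $T=V/\Lambda'$ and $\Gamma=\Pi/\Lambda'$. The group $\Gamma$ is an extension of $\hat\Gamma$ by the finite Abelian group $\Lambda/\Lambda'$, so it is finite and solvable.

The vector fields of $\nu(V)$ are tangent to $N$ and descend to $F$. By \eqref{action}, the covering $X'_\epsilon=(F\times V)/\Lambda'$ is the suspension over $T$ with monodromy $\lambda\mapsto e^{\nu\lambda}$. This lies in the connected Abelian group $e^{\nu(V)}\subset\Aut^0(F)$.

\smallskip
\emph{The fiber.} Let $\pi'\subset\pi$ be the preimage of $\Lambda'$, and let $X'=\tilde X/\pi'$ be the quotient by the \emph{untwisted} action. It is a Galois covering of $X$ with solvable group $\Gamma$, so $s(X')\le s'$.

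Suppose that $F$ has a non vanishing vector field. By Theorem~\ref{cl} and Proposition~\ref{torus}, it has a central one, $\theta$. Lift $(\theta,0)$ to $\tilde X=N\times V$. This field is invariant under the twisted action of $\pi'$. It commutes with $\nu(V)$ and $\sigma(V)$, hence with $\mf k$. So it is also invariant under the untwisted action, and it descends to $X'$. Every non zero element of $\C\theta\oplus\sigma(V)$ is non vanishing, so $s(X')>s'$. This is a contradiction.

\smallskip
\emph{Deformation to a quotient of a product.} For $t\in\C$, consider the transformations
$$(x,z)\longmapsto\big(e^{t\nu w(g)}\rho_0(g)x,\ g\cdot z+w(g)\big),\qquad g\in\Pi,$$
of $F\times V$. They are holomorphic in $(x,z,t)$. Since $\rho_0(g)e^{t\nu z}=e^{t\nu(g\cdot z)}\rho_0(g)$, the real analytic automorphism $(x,z)\mapsto(e^{t\nu z}x,z)$ conjugates those with parameter $0$ to those with parameter $t$. For $t=1$ they form the action \eqref{action}. So for all $t$ they form a free, properly discontinuous and cocompact action.

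The quotients give a locally trivial and topologically trivial family over $\C$. Its fiber at $1$ is $X_\epsilon$. Its fiber at $0$ is $(F\times T)/\Gamma$, because $\rho_0$ is trivial on $\Lambda'$. This proves (ii).

If $X$ has no uniruled component, then $\mf h^1_{\hat X}=0$. Hence $\nu=0$ and the family is constant. In this case $F$ has no uniruled component either, so $\mf h_F=\mf h^1_F=0$. This proves (i).

\smallskip
\emph{The Kodaira dimension.} Let $X$ be normal. The spaces $X'$ and $F\times T$ are quotients of $\tilde X$ by two actions of $\pi'$ which commute with $\mf a$ and differ by flows of $\mf a$. The group $\Aut^0$ of a compact complex manifold acts trivially on pluricanonical forms \cite[Corollary 14.8]{Ue}. So a pluricanonical form on the resolution of either space is invariant under $\mf a$, and its lift descends to the resolution of the other. Therefore
$$\kod X=\kod X'=\kod(F\times T)=\kod F.\qedhere$$
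\end{proof}

The topological part of the conclusion needs no hypothesis on the singularities.

\begin{corollary}
A reduced connected compact K\"ahler space with a locally free $\C^s$-action is homeomorphic to a quotient $(F\times T)/\Gamma$ as in Theorem~\ref{main}.
\end{corollary}

\begin{proof}
The weak normalization is a finite homeomorphism, so its source is K\"ahler \cite{Va}, and the action lifts to it. Apply Theorem~\ref{main} to that space.
\end{proof}

\section{Persistence of non vanishing vector fields}

In this section $\hat X=X$. The first half of the next proof follows Rim's construction of equivariant formal deformations \cite{Rim}.

\begin{proposition}\label{ext}
Every element of $\mf a$ extends to a vector field tangent to the fibers of the semi-universal deformation $\varphi\colon\mc X\to(S,0)$ of $X$.
\end{proposition}

\begin{proof}
The semi-universal deformation exists by \cite{Gr2}, and $T_0S=T^1$. Let $\mf m$ be the maximal ideal of $\OO_{S,0}$, and for $n\ge1$ let $X_n\to S_n$ be the restriction of $\varphi$ modulo $\mf m^{n+1}$. The pairs of compatible automorphisms of $X_n$ and $S_n$ form a closed subgroup $P_n$ of $\Aut(X_n)\times\Aut(S_n)$. This is a Lie group \cite{Ka}.

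By semi-universality the restriction $P_n\to\Aut(X)$ is surjective, and $P_n$ acts on $T_0S$ through the natural action of $\Aut(X)$ on $T^1$. Its kernel therefore acts trivially on the graded pieces $(\mf m^j/\mf m^{j+1})\otimes\OO_X$ of $\OO_{X_n}$. So the kernel is a connected, simply connected nilpotent group. It follows that a maximal compact subgroup $K_n$ of the preimage of $K$ maps onto $K$.

Since $K$ acts trivially on $T^1$, the group $K_n$ acts unipotently on $\OO_{S_n}$. Being compact, it acts trivially. Thus every $\xi\in\mf k$ extends to a relative vector field on $X_n$, for every $n$.

It remains to pass to a convergent extension. Let $\Theta$ be the coherent sheaf of relative vector fields on $\mc X$, and $\Theta_n$ that of $X_n\to S_n$. Locally $\Theta$ is the kernel of a matrix over $\OO_{\mc X}$, and $\Theta_n$ is the kernel of the same matrix modulo $\mf m^{n+1}$. By the Artin--Rees lemma and the compactness of $X$, there is $k$ such that $\Theta_{n+k}\to\Theta_0$ factors through $\Theta/\mf m^{n+1}\Theta$ for all $n$. So $\xi$ lifts to a global section of $\Theta/\mf m^{n+1}\Theta$ for all $n$.

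By Grauert's comparison theorem \cite[Chapter III]{BS}, for large $n$ these sections have the same image in $H^0(X,\Theta/\mf m\Theta)$ as $(\varphi_*\Theta)_0$. Hence $\xi$ extends. The general element of $\mf a$ is a complex linear combination of such fields.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stab}]
Any deformation is a pull-back of the semi-universal one. A basis of $\sigma(V)\subset\mf a$ consists of $s(X)\ge s$ fields which are independent at each point of $X$. By properness their extensions remain independent on nearby fibers.

If $X$ is a K\"ahler manifold, the nearby fibers $X_t$ are K\"ahler and satisfy $s(X_t)\ge s$. So they carry locally free $\C^s$-actions, and Theorem~\ref{main}\,(a) applies to them. The density follows because the Kuranishi family is complete at all points near $0$.
\end{proof}

\section{Examples}

The five examples below prove the five assertions of Theorem~\ref{sharp}, in order.

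\begin{example}[\sl Every solvable group is needed]\label{ex:solv}
Let $E$ be an elliptic curve. Put $X_0=E$ and
$$X_{k+1}=(X_k^{p_k}\times E)/(\Z/p_k),$$
where the generator permutes the $p_k$ factors cyclically and translates $E$ by a point of order $p_k$. These are projective flat K\"ahler manifolds with a non vanishing vector field. As $X_{k+1}$ is a bundle over an elliptic curve with fiber $X_k^{p_k}$, their fundamental groups are poly-$\Z$. The holonomy group of $X_{k+1}$ is the wreath product of that of $X_k$ with $\Z/p_k$. By the Kaloujnine--Krasner embedding theorem, any finite solvable group $H$ embeds in one of these holonomy groups. Let $X$ be the corresponding covering of $X_k$, whose holonomy group is $H$.

Let $F\times T$ be a Galois covering of a small deformation of $X$, where $F$ has no non vanishing vector fields. Then $F$ is an aspherical K\"ahler manifold with zero real first Chern class. If $F$ were not a point, $\pi_1(F)$ would be a non trivial poly-$\Z$ group, so $b_1(F)>0$. The theorems of Yau and Bochner would then give a non zero parallel holomorphic vector field on $F$. So $F$ is a point.

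Hence $\pi_1(T)$ is an Abelian subgroup of finite index in the Bieberbach group $\pi_1(X)$, and it consists of translations. The Galois group therefore surjects onto $H$.

For $p_0=p_1=2$ the holonomy of $X_2$ is dihedral of order $8$. This contradicts the word ``Abelian'' in \cite[Theorems 0.3 and 3.2, Corollary 6.8]{AMN}. The argument given there treats the deck transformations of the first covering as time one maps of vector fields, which they need not be.
\end{example}

\begin{example}[\sl Weak normality is needed]
Let $E=\C/\Lambda$. Let $\hat P$ be the blow-up of $\PP^2$ at $[1:0:0]$, with exceptional curve $W$, and put $y_j=x_j/x_0$. Let $Y$ be the quotient of $\C\times\hat P$ by the action
$$(z,[x_0:x_1:x_2])\longmapsto(z+\lambda,[x_0+\bar\lambda x_1:x_1:x_2]),\qquad\lambda\in\Lambda.$$
It contains the divisor $D=E\times W$, with ideal $I$.

By Legendre's relation, a linear combination $g$ of $z$ and the Weierstrass zeta function satisfies $g(z+\lambda)=g(z)+\bar\lambda$. Its poles are simple, lie on $\Lambda$, and have residue $a\ne0$. Put $\zeta=z-ay_1$ and $\tau=[x_1:x_2]$. The action fixes $\tau$ and sends $\zeta$ to $\zeta+\lambda$ modulo $I^2$. So $(\zeta,\tau)$ is a retraction $2D\to D$.

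Let $X$ be the topological space $Y$ with the sheaf of holomorphic functions whose restriction to $2D$ factors through this retraction. If $y$ is a local equation of $W$, the local rings of $X$ along $D$ are $\C\{\zeta,\tau,y^2,y^3\}$. Thus $X$ has cusps along $D$ and normalization $Y$. The field $\partial/\partial z$ descends to a non vanishing field on $X$.

\emph{The space $X$ is projective.} The equation $x_0=g(z)x_1$ defines a divisor on the $\PP^2$-bundle $(\C\times\PP^2)/\Lambda$. It is the sum of a fiber and the tautological class of a unipotent vector bundle, so it is ample. Its pull-back $C$ to $Y$ meets $D$ only over $z=0$. There it has an equation $z=ay_1+O(y_1^2)$, that is $\zeta+O(y_1^2)=0$. So $C$ comes from a Cartier divisor on $X$. The bundle $\OO(C)\otimes\tau^*\OO(1)$ on $X$ is ample, since its pull-back by the finite surjection $Y\to X$ is ample.

\emph{All small deformations are locally trivial.} Let $M$ be the normal bundle of $D$ in $Y$. The deformations of a cusp are $\eta^2=\xi^3+a_4\xi+a_6$, where $\xi=y^2$ and $\eta=y^3$. Accordingly $\mc Ext^1(\Omega^1_X,\OO_X)$ is an extension of $M^6$ by $M^4$. As $M$ has degree $-1$ on each copy of $W$, this sheaf has no sections. By induction on the order all infinitesimal deformations are locally trivial. So the locally trivial locus \cite{FK} is the whole Kuranishi space.

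\emph{No small deformation is a suspension.} The normalizations $Y_t$ of the nearby fibers $X_t$ are small deformations of $Y$. They are K\"ahler with $b_1=2$, so their holomorphic $1$-forms are the multiples of a form $\alpha_t$ close to $dz$. At a point of $D$ where $y=y_1$, the kernel of the differential of $Y\to X$ is spanned by $\partial/\partial y$, in the coordinates $(\zeta,\tau,y)$. The form $dz=d\zeta+a\,dy$ does not annihilate it. By continuity, $\alpha_t$ does not annihilate the corresponding kernel for $Y_t\to X_t$. Hence $\mc Z(X_t)=0$, and every holomorphic map from $X_t$ to a torus is constant.
\end{example}

\begin{example}[\sl Rational singularities are needed in the class $\mc C$]
This example is modelled on Raynaud's torsors \cite[Chapter XIII]{Ray}. Blow up a projective elliptic K3 surface at a point of a smooth fiber. We get a surface $S$ containing an elliptic curve $E$ with $E^2=-1$. By \cite{Gr1}, $E$ can be contracted to a point $o$ of a normal surface $\bar S$, and a neighborhood of $E$ is isomorphic to a neighborhood of the zero section of its normal bundle. So $o$ has a neighborhood $U$ whose preimage admits a holomorphic retraction $r$ onto $E$.

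Let $X\to\bar S$ be the principal $E$-bundle with transition function $r$ on $U\cap(\bar S\setminus\{o\})$. It is normal, has log canonical singularities, and $E$ acts freely on it. Its pull-back to $S$ is trivial, because $r$ extends across $E$. Thus $E\times S\to X$ is a resolution, and $X$ is Moishezon and not uniruled.

The contracted curves project isomorphically onto the first factor of $E\times S$. Now $H^1(X,\OO)$ injects in $H^1(E\times S,\OO)=H^1(E,\OO)$, and its elements vanish on those curves. Hence $H^1(X,\OO)=0$. By semicontinuity $H^1(X_t,\OO)=0$ for every small flat deformation $X_t$. Since $H^1(X_t,\R)$ injects in $H^1(X_t,\OO)$, we get $b_1(X_t)=0$. So $X_t$ is not a suspension.
\end{example}

\begin{example}[\sl Normality is needed to omit the deformation]
Surfaces of the following kind occur in Brion's work on non normal varieties \cite{Br3}. Let $x_0,x_\infty$ be points of an elliptic curve $E$ whose difference has infinite order, and let $M=\OO(x_0-x_\infty)$. Compactify $M$ to a ruled surface with zero section $D_0$ and infinity section $D_\infty$. Glue $D_0$ to $D_\infty$ by the translation taking $x_0$ to $x_\infty$. The result is a surface $X$ with normal crossings.

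The canonical meromorphic section of $M$ is an ample curve, meeting $D_0$ and $D_\infty$ transversally over $x_0$ and $x_\infty$ only. It descends to a Cartier divisor, so $X$ is projective. A flat connection on $M$ gives a non vanishing vector field on $X$. A map from $X$ to a torus is induced by a map on $E$ which is invariant under translation by $x_\infty-x_0$, so it is constant.
\end{example}

\begin{example}[\sl The deformation in {\rm(ii)} cannot be made small]
Let $V/\Lambda$ be an Abelian fourfold. Let $\mf n\subset\mf{sl}_4$ be the $4$-dimensional Abelian algebra of matrices $\left(\begin{smallmatrix}0&*\\0&0\end{smallmatrix}\right)$ with $2\times2$ blocks; it is its own centralizer. Choose an antilinear isomorphism $\nu\colon V\to\mf n$, and let $X$ be the suspension with fiber $\PP^3$ and monodromy $\lambda\mapsto e^{\nu\lambda}$. It is a projective manifold with $s(X)=4$.

A vertical vector field on $X$ is a holomorphic map $\phi\colon V\to\mf{sl}_4$ such that $\psi(z)=\mathrm{Ad}(e^{-\nu z})\phi(z)$ is periodic. Then $\phi$ has polynomial growth, so it is a polynomial. Hence $\psi$ is a periodic polynomial in $z$ and $\bar z$, and is constant. So $\phi$ is antiholomorphic, hence constant, and it lies in $\mf n$. It follows that
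$$G=(V\times\mf n)/\{(\lambda,\nu\lambda):\lambda\in\Lambda\}.$$
The algebra $\mf k$ must be the graph of $\nu$, and so $\mf a=V\oplus\mf n$. By Proposition~\ref{ext}, $\dim\mf h_{X_t}\ge8$ and $s(X_t)\ge4$ for all $t$ near $0$ in the Kuranishi space.

Each $X_t$ is a $\PP^3$-bundle over its $4$-dimensional Albanese torus $A_t$. Suppose that it has a finite covering $F\times T$, where $F$ has no non vanishing vector fields. Then $\dim T=s(F\times T)\ge4$. Since $b_1(F\times T)=8$, the projection to $T$ is the Albanese map. So the bundle $X_t\to A_t$ becomes trivial after an isogeny, and it is given by a representation $\pi_1(A_t)\to\mathrm{PGL}_4$ with finite image.

This representation lifts to $\mathrm{SL}_4$, because the obstruction is topological and vanishes for $X$. The lift has finite Abelian image, so it is diagonalizable. Thus $X_t=\PP(M_1\oplus\dots\oplus M_4)$ with $M_j\in\mathrm{Pic}^0(A_t)$. Move the $M_j$ slightly so that they become distinct. We obtain a nearby fiber of the Kuranishi family whose space of vector fields has dimension $4+3=7$. This is a contradiction.
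\end{example}

\end{document}
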